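# Morse theory without energy functions: Heegaard diagrams and handle decompositions from Morse–Smale diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Morse–Smale diffeomorphism need not have an energy function. We show that the main topological consequence of an energy function nevertheless holds. A closed orientable 3-manifold carrying a Morse–Smale diffeomorphism with r saddles and l nodes has a Heegaard diagram of genus (r−l+2)/2, with no more crossings than there are non-compact heteroclinic curves. No tameness is assumed, and both bounds are sharp. In dimensions n ≥ 5, the possible numbers of periodic points of each index are exactly the numbers of handles in a decomposition into handles and one h-cobordism. The torsion of the h-cobordism leads to a new obstruction to energy functions.

## 1. Introduction

Let f be a Morse–Smale diffeomorphism of a closed connected smooth n-manifold M. The *index* of a periodic point p is dim Wᵘ(p). Let c_k(f) be the number of periodic points of index k. An *energy function* is a Morse function whose critical set is the periodic set and which decreases strictly along all other orbits.

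A gradient-like flow always has an energy function [Sm2], so its equilibria give a handle decomposition of M. For diffeomorphisms, Smale obtained the homological Morse inequalities [Sm1]. Pixton [Pi] showed that energy functions exist on surfaces, but may fail to exist in dimension 3 because separatrices can be wildly embedded. Grines, Laudenbach and Pochinka [GLP] gave necessary conditions and sufficient conditions for their existence. This leaves a basic question.

> Which numbers c_k(f) occur on a given manifold? Does the handle decomposition exist even when the energy function does not?

### Previous results

For n = 3 put

g_f = c₁ − c₀ + 1 = c₂ − c₃ + 1 = (r − l + 2)/2.

A *heteroclinic curve* is a component of Wᵘ(q) ∩ Wˢ(p), where q has index 2 and p has index 1. Let ν(f) ≤ ∞ be the number of non-compact heteroclinic curves. For orientable M the following was known.

- M has a Heegaard splitting of genus g_f if f is gradient-like and all its frames of one-dimensional separatrices are tame (Grines–Zhuzhoma–Medvedev [GZM]). The same holds if f has an energy function, for instance under the hypotheses of [GLP].
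- If f has no heteroclinic curves, M is a connected sum of g_f copies of S²×S¹ (Bonatti–Grines–Medvedev–Pécou [BGMP]).
- If c₀ = c₁ = c₂ = c₃ = 1, then M is a lens space L(p,q) and ν(f) ≥ p (Pochinka–Talanova [PT]).

Pochinka and Talanova state the general relation between periodic points and Heegaard genus as an open problem [PT, §1 of the arXiv version].

For n ≥ 4 there are results when f has few saddles [MZ] or restricted heteroclinic intersections (see [GS] and its references). For simply connected M with n ≥ 6, the question is governed by homology, by Smale's theorem on minimal Morse functions [Sm3].

### New results

**Theorem A.** *Let f be any Morse–Smale diffeomorphism of a closed connected orientable 3-manifold M. Then M has a Heegaard diagram of genus g_f with at most ν(f) crossings. Moreover, M carries a Morse–Smale gradient flow with exactly c_k(f) equilibria of index k and at most ν(f) orbits joining saddles.*

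Wild separatrices, heteroclinic points and compact heteroclinic curves are all allowed. Conversely, a diagram of genus g with m crossings gives a gradient flow whose time-one map has 2g+2 periodic points and ν = m. So Theorem A is sharp.

**Corollary.** *Let M be a closed connected orientable 3-manifold of Heegaard genus g(M).*

1. *The least number of periodic points of a Morse–Smale diffeomorphism of M is 2g(M)+2.*
2. *The least value of ν(f) is the least number of crossings of a Heegaard diagram of M.*
3. *If all heteroclinic curves of f are compact, M is a connected sum of g_f copies of S²×S¹.*
4. *If M is hyperbolic, then ν(f) ≥ vol(M)/π for every f.*

For (3) and (4), the diagram presents π₁M with g_f generators and relators of total length at most ν(f). In (3) the group is therefore free of rank g_f. For (4), apply Cooper's bound on volume by π times the length of a presentation [Co].

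**Theorem B.** *Let M be a closed connected manifold of dimension n ≥ 5. It has a Morse–Smale diffeomorphism with exactly c_k periodic points of index k, for 0 ≤ k ≤ n, if and only if M = H ∪ W ∪ H′, where*

- *H is built from c_k handles of index k, for 0 ≤ k ≤ n−3;*
- *H′ is built from c_{n−k} handles of index k, for 0 ≤ k ≤ 2;*
- *W is an h-cobordism from ∂H to ∂H′.*

*In particular, if n ≥ 6 and Wh(π₁M) = 0, then for every Morse–Smale diffeomorphism f there is a Morse function with exactly c_k(f) critical points of index k.*

The last sentence follows from the s-cobordism theorem. The h-cobordism also has a dynamical meaning.

**Theorem C.** *Every Morse–Smale diffeomorphism has an invariant τ(f) ∈ Wh(π₁M), which vanishes if f has an energy function. If n ≥ 6, every element of Wh(π₁M) equals τ(f) for some f. This f can be chosen to agree with time maps of gradient flows near an attractor and its dual repeller.*

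We do not treat dimension 4 or non-orientable 3-manifolds. We also do not decide whether the h-cobordism in Theorem B can always be removed by choosing different handles.

The method is to replace the sublevel sets of an energy function by compact cores of basins. A core need not be trapping, or even contain the attractor, so wildness does not obstruct its existence.

## 2. The filtration by basins

Passing to a power of f does not change the invariant manifolds, so we assume that all periodic points are fixed. We use the following standard facts [Sm1, Pa, GMP].

The manifold M is the disjoint union of the stable manifolds. Each Wˢ(p) is an embedded copy of ℝ^{n−ind p}. The relation

p ≼ q ⇔ Wˢ(p) ∩ Wᵘ(q) ≠ ∅

is a partial order, and p ≼ q implies ind p ≤ ind q. Call a set I of fixed points a *lower set* if p ≼ q ∈ I implies p ∈ I. For such I, the set

U_I = ⋃_{p∈I} Wˢ(p)

is open, and is the basin of the attractor ⋃_{p∈I} Wᵘ(p). If q is maximal in I, then Wˢ(q) is closed in U_I, and Wᵘ(q)∖{q} ⊂ U_{I∖{q}}. Write U_k for the union of the stable manifolds of the points of index at most k.

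A *core* of a manifold is a compact codimension-zero submanifold whose inclusion is a homotopy equivalence.

Let U be an n-manifold without boundary. Let F ⊂ U be a submanifold, closed as a subset, with finitely many components, each diffeomorphic to ℝ^{n−k}. Choose a closed tubular neighbourhood T = F×Dᵏ. Let h ⊂ T be a union of handles D^{n−k}×Dᵏ, one for each component of F. Put

Y = U∖int T,  S = h ∩ Y ⊂ ∂Y.

**Lemma 1.** *The interior of Y is diffeomorphic to U∖F. Moreover:*

*(a) Up to homotopy, U is obtained from U∖F by attaching a k-cell along a meridian sphere of each component of F.*

*(b) If C is a core of Y with C ∩ ∂Y = S, then C ∪ h is a core of U.*

*Proof.* The first statement follows by radial rescaling near T. The product ℝ^{n−k}×Dᵏ deformation retracts onto (ℝ^{n−k}×∂Dᵏ) ∪ (D^{n−k}×Dᵏ). Hence U deformation retracts onto Y ∪ h. This gives (a) and (b). ∎

Add the fixed points one at a time, in an order compatible with ≼ and with the index. By (a), M is homotopy equivalent to a CW complex with c_k(f) cells of dimension k, and U_k corresponds to its k-skeleton.

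## 3. The Heegaard genus

In §§3–4 all 3-manifolds are orientable. We use the prime decomposition and the sphere theorem [He], and the Poincaré conjecture, proved by Perelman. In particular, a 3-manifold is irreducible if and only if its π₂ vanishes.

For a compact connected 3-manifold C, let g(C) be the least genus of a handlebody from which C is obtained by attaching 2- and 3-handles. For closed C this is the Heegaard genus. Attaching a 2- or 3-handle does not increase g. We need three known theorems.

**(F1) Relative cores** (Scott [Sc], McCullough [Mc]). *Let Y be a connected irreducible 3-manifold with finitely generated π₁, and let S ⊂ ∂Y be a compact surface. Then Y has an irreducible core C with C ∩ ∂Y = S.*

The cited theorem gives an isomorphism on π₁. Filling in balls makes C irreducible. Then C and Y are both aspherical, or are closed and equal, so the inclusion is a homotopy equivalence.

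**(F2) Uniqueness** (McCullough–Miller–Swarup [MMS]). *Any two irreducible cores of an irreducible 3-manifold are homeomorphic.*

**(F3) Additivity** (Haken's lemma; see [CG] for manifolds with boundary). *g(C₁ # C₂) = g(C₁) + g(C₂).*

Basins can be reducible even when M is irreducible. The next lemma handles this.

**Lemma 2 (exchange of cores).** *Let Y be a connected 3-manifold with a core C ⊂ int Y, and let S ⊂ ∂Y be a compact surface. Then Y has a core C′ with C′ ∩ ∂Y = S and g(C′) = g(C).*

*Proof.* Choose finitely many disjoint spheres in int C such that cutting C along them and capping with balls gives irreducible manifolds C_j. Cut and cap Y along the same spheres.

We claim that the resulting components can be labelled Y_j so that C_j is a core of Y_j. Attach a 3-cell along each sphere, to both C and Y. The inclusion remains a homotopy equivalence. The new pair is homotopy equivalent to the cut and capped pair, with an arc added between each two corresponding caps. Its relative homology vanishes, so the components of the cut and capped manifolds correspond bijectively. Each pair (Y_j, C_j) is a retract of the pair with arcs: send the other components to a point of C_j, and the arcs to paths in C_j. So its relative homotopy groups vanish, proving the claim.

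Thus π₂(Y_j) = 0 and Y_j is irreducible. By (F1), it has an irreducible core C′_j with C′_j ∩ ∂Y_j = S ∩ ∂Y_j. Push a copy of C′_j into int Y_j and apply (F2). This shows that C′_j is homeomorphic to C_j.

After an isotopy compactly supported in int Y_j, we may assume that int C′_j contains all the capping balls of Y_j. Remove these balls and reglue. We obtain a compact C′ ⊂ Y with C′ ∩ ∂Y = S. The inclusion is an isomorphism on π₁ by van Kampen's theorem, and on homology with all local coefficients by excision. Hence C′ is a core.

Let s be the first Betti number of the dual graph of the sphere system. Then C is a connected sum of the C_j and s copies of S²×S¹. Likewise C′ is a connected sum of the C′_j and s copies of S²×S¹. By (F3), g(C′) = s + Σ g(C_j) = g(C). ∎

**Proposition 3.** *Let I be a lower set containing all points of index at most 1 and no source. Then U_I has a core C with g(C) ≤ g_f.*

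*Proof.* The set U₁ is homotopy equivalent to a connected graph with c₀ vertices and c₁ edges. By general position the equivalence is realized by an embedding of the graph. Its regular neighbourhood is a core, and is a handlebody of genus g_f.

Now add the saddles of index 2 one at a time. Let q be such a saddle, maximal in I, and assume the result for I∖{q}. Apply Lemma 1 with U = U_I and F = Wˢ(q). Since int Y is diffeomorphic to U_{I∖{q}}, it has a core with g ≤ g_f. Lemma 2 exchanges this for a core C′ with C′ ∩ ∂Y = S and g(C′) ≤ g_f. Then C′ ∪ h is a core of U_I, obtained from C′ by attaching a 2-handle. ∎

**Lemma 4.** *Let Q be a finite subset of the closed 3-manifold M. Every core C of M∖Q is the complement of the interiors of finitely many disjoint balls.*

*Proof.* The groups H_*(M, C) ≅ H_*(M, M∖Q) are concentrated in degree 3. By duality, each component of M∖int C is acyclic, and so is bounded by one sphere. Since π₁C → π₁M is an isomorphism, van Kampen's theorem shows that these components are simply connected. They are therefore balls. ∎

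The set U₂ is M minus the sources. Proposition 3 and Lemma 4 give g(M) ≤ g_f. After stabilizing, **M has a Heegaard splitting of genus g_f**. This gives the diagram in Theorem A when ν(f) = ∞.

## 4. The number of crossings

Assume now that ν(f) < ∞. Passing to a further power, we may assume that every non-compact heteroclinic curve ℓ ⊂ Wᵘ(q) ∩ Wˢ(p) is invariant. Then f acts on ℓ ≅ ℝ without fixed points, so ℓ is the union of the iterates of a compact arc. Its closure in M is therefore ℓ ∪ {p, q}. Call a saddle *active* if it is an endpoint of such a curve.

**Lemma 5.** *Only sinks lie strictly below an active saddle of index 1. Only sources lie strictly above an active saddle of index 2.*

*Proof.* The second statement is the first applied to f⁻¹. Let ℓ ⊂ Wᵘ(q) ∩ Wˢ(p) be non-compact. Suppose that x ∈ Wᵘ(p) ∩ Wˢ(p′), where p′ ≠ p has index 1.

Take a small box B = Dˢ×Dᵘ about p, where Dˢ is a local stable disc with f(Dˢ) ⊂ int Dˢ. Let Δ be a small disc about x in Wˢ(p′). Let Δ_j be the component of f^{−j}(Δ) ∩ B containing f^{−j}(x). By the λ-lemma [Pa], for large j the Δ_j are graphs over Dˢ that converge to Dˢ in C¹. In particular f(Δ_{j+1}) ⊂ B, and hence f(Δ_{j+1}) ⊂ Δ_j.

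Choose a compact arc a ⊂ ℓ ∩ int Dˢ whose interior contains points y and f(y). Thicken it to a thin rectangle Σ in Wᵘ(q). By transversality, for large j the set a_j = Δ_j ∩ Σ is an arc, and these arcs converge to a. Choose y_j ∈ a_j with y_j → y. For large j we have f(y_{j+1}) ∈ Δ_j ∩ Σ = a_j.

Let ℓ_j be the component of Wᵘ(q) ∩ Wˢ(p′) containing a_j. Then f(ℓ_{j+1}) = ℓ_j, so ℓ_j contains all the points fᵏ(y_{j+k}), k ≥ 0. These leave every compact subset of Wᵘ(q), because y_{j+k} → y ≠ q. Thus ℓ_j is non-compact, and hence invariant. So ℓ_j = ℓ_{j+1} = ⋯, and y lies in the closure ℓ_j ∪ {p′, q}. This contradicts y ∈ Wˢ(p). ∎

By Lemma 5, the sinks and the active saddles of index 1 form a lower set. Let N be its basin. The stable planes of these saddles are closed in N and cut it into the basins of the sinks.

For a saddle q of index 2, let ν_q be the number of non-compact heteroclinic curves in Wᵘ(q).

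**Lemma 6.** *The annulus E = Wᵘ(q)∖{q} contains a loop γ_q which generates π₁E, lies in N, and crosses these planes transversally in exactly ν_q points.*

*Proof.* Let Z be the closed subset of E consisting of the points outside the sink basins. Let Z₁ ⊂ Z be the union of the non-compact heteroclinic curves. It is a union of components of the 1-dimensional submanifold Z ∩ N, so it is open in Z. Therefore Z₀ = Z∖Z₁ is closed in E, and E∖Z₀ ⊂ N.

By transversality, Z₀ is a countable disjoint union of circles and points. Compactify E to a sphere by adding its two ends. By Sierpiński's theorem, a continuum has no partition into countably many, and at least two, non-empty closed sets. So the two ends lie in different components of the compact set Z₀ ∪ {ends}. They are therefore separated by a simple closed curve in E∖Z₀.

Among the loops in E∖Z₀ that generate π₁E and are transverse to Z₁, choose γ_q with the fewest crossings. If ν_q = 0 we are done. Otherwise the curves of Z₁ run from end to end and cut E into strips. Co-orient them so that each has algebraic intersection 1 with γ_q.

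Suppose two consecutive crossings have opposite signs. The arc between them enters and leaves a strip through the same side. Replace it by an arc running along that side, just outside the strip. The new arc can be chosen to miss the closed set Z₀. This preserves the homotopy class and removes two crossings, a contradiction. So all crossings have the same sign, and there are ν_q of them. ∎

The next lemma is due to Zieschang [Z]. We include the short proof.

**Lemma 7.** *Let β be a finite union of disjoint simple closed curves on the boundary of a handlebody V. Suppose they are represented by words of total length m in some basis of π₁V. Then V has a complete system of meridian discs meeting β in at most m points.*

*Proof.* Choose a complete system {D_i} meeting β in as few points as possible. Cutting V along it gives a ball. The arcs of β form a graph on its boundary, whose vertices are the discs D_i^±.

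Let X be a set of vertices containing exactly one of D_i⁺ and D_i⁻. Some boundary circle of a regular neighbourhood of the subgraph spanned by X separates D_i⁺ from D_i⁻. This circle bounds a disc which can replace D_i in the system. By minimality, at least |β ∩ D_i| edges leave X.

Taking X to be one vertex shows that the graph has no loops. So the words read from the discs are cyclically reduced, and the graph is their Whitehead graph. The inequality for general X says that no Whitehead automorphism decreases their total length. By Whitehead's theorem [LS, §I.4], this length is minimal over all bases. ∎

**Proof of Theorem A.** Let F be the union of the stable lines of the active saddles of index 2. By Lemma 5, U* = U₂∖F is the basin of a lower set.

*The fundamental group of U\*.* The set N is homotopy equivalent to the graph dual to its planes. In this graph γ_q becomes an edge loop of length ν_q. By Lemma 1(a), U₁ is obtained up to homotopy by adding more edges. Then U* is obtained by attaching 2-cells along the loops γ_q for inactive q. Each of these loops lies in a sink basin and is null-homotopic there.

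Hence π₁U* is free of rank g_f. Collapsing a maximal tree of the graph gives a basis in which each γ_q has length at most ν_q.

*A decomposition of M.* Apply Lemma 1 to U₂ and F. By Proposition 3 and Lemma 2, Y has a core C with C ∩ ∂Y = S. The central circles β_q of the annuli S are freely homotopic in U* to the loops γ_q for active q, up to orientation. By Lemmas 1(b) and 4, M is obtained from C by attaching 2-handles along the β_q, and then 3-handles.

Since π₁C is free, C is a connected sum of handlebodies V_j, possibly balls, and s copies of S²×S¹ [He, Ch. 5]. Here s + Σ genus(V_j) = g_f. It follows that M is a connected sum of closed manifolds M_j and s copies of S²×S¹. The manifold M_j is obtained from V_j by attaching 2-handles along those β_q that lie on ∂V_j, and then 3-handles.

*Lengths in π₁V_j.* Represent the chosen basis of π₁C by a bouquet of circles. Take the covering graph corresponding to the subgroup π₁V_j. A curve β_q on ∂V_j is represented there by a cyclically reduced loop. Its projection is also cyclically reduced, so its length is at most ν_q. Collapsing a maximal tree gives a basis of π₁V_j in which every such β_q has length at most ν_q.

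*The diagram.* By Lemma 7, the V_j have complete meridian systems meeting the β_q in at most Σ ν_q = ν(f) points altogether. The complement of int V_j in M_j is a handlebody, which the discs bounded by the β_q cut into balls. Discarding superfluous β_q gives a Heegaard diagram of M_j on ∂V_j. The manifold S²×S¹ has a genus-one diagram without crossings. The connected sum of all these diagrams has genus g_f and at most ν(f) crossings.

*The flow.* Whether or not ν(f) is finite, the diagram defines a Morse–Smale gradient flow with (1, g_f, g_f, 1) equilibria and one saddle connection for each crossing. Add c₀−1 cancelling pairs of indices (0,1), and c₃−1 of indices (2,3), using small circles disjoint from each other and from the diagram. This gives the required flow. ∎

## 5. Dimensions at least five

The first lemma is a version of Wall's embedding theorem [W1] which keeps track of handles.

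**Lemma 8.** *Let Z be a connected n-manifold, n ≥ 5, and let e: L → Z be a homotopy equivalence from a finite CW complex of dimension at most n−3. Assume that Z is compact or that dim L ≤ 2. Then int Z contains a core with one k-handle for each k-cell of L.*

*Proof.* We construct H_k ⊂ int Z inductively, homotoping e so that it restricts to an equivalence from the k-skeleton to H_k. Start with one ball for each vertex.

The k-cells give maps (Dᵏ, ∂Dᵏ) → (Z, H_{k−1}). Put Z′ = Z∖int H_{k−1}. It suffices to homotope these maps of pairs to disjoint embeddings in (Z′, ∂H_{k−1}), and then to thicken the discs. For k ≤ 2 this is general position: first miss the spine of H_{k−1}, then push out of H_{k−1}, then embed.

Let 3 ≤ k ≤ n−3, so that Z is compact. The spine of H_{k−1} has codimension at least 3 and carries π₁Z. Hence ∂H_{k−1}, H_{k−1}, Z′ and Z have the same fundamental group π. By excision in the universal covers and the Hurewicz theorem, (Z′, ∂H_{k−1}) is (k−1)-connected, and

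π_k(Z′, ∂H_{k−1}) ≅ π_k(Z, H_{k−1}).

An r-connected compact n-dimensional cobordism pair, with r ≤ n−4, has a handle decomposition without handles of index at most r [W2]. So Z′ has a decomposition on ∂H_{k−1} with no handles of index below k. Its k-handles generate the displayed ℤπ-module.

For each k-cell of L, create a cancelling pair of handles of indices k and k+1. Slide the new k-handle over the old ones until it represents the class of that cell. The core discs of the new k-handles are the required discs. ∎

The next lemma compares the two sides of an attractor–repeller pair.

**Lemma 9.** *Let A be an attractor of f, with dual repeller R. Let e: L → M∖R be a homotopy equivalence from a finite complex, and let H′ be a core of M∖A. Then some fʲ∘e maps L into M∖int H′ and induces an isomorphism on homology, for every local coefficient system defined on M.*

*Proof.* Choose a compact trapping manifold neighbourhood P of A, disjoint from H′. Replacing e by an iterate, assume that e(L) ⊂ P. Put P_j = fʲ(P) and Q_j = M∖int P_j. The P_j exhaust M∖R as j → −∞, and the Q_j exhaust M∖A as j → +∞. By compactness there is m > 0 such that:

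- the inclusion P₀ → P_{−m} is homotopic to a map factoring through e;
- the inclusion Q₀ → Q_m is homotopic to a map into H′.

Fix a degree d and a coefficient system. Twist cohomology by the orientation character. Set

G_j = H_d(M, P_j) ≅ H^{n−d}(Q_j),  G_{−∞} = H_d(M, M∖R),  G_{+∞} = H^{n−d}(M∖A).

By naturality of Lefschetz duality there are maps

G_{+∞} → G_m → G₀ → G_{−m} → G_{−∞}.

Write H_d(M, fʲe) for the relative homology of the map fʲe: L → M. We make four observations.

(i) *Each G_j → G_{−∞} is onto.* The composite H_d(M, fʲe) → G_j → G_{−∞} is an isomorphism.

(ii) *Each G_{+∞} → G_j is injective.* The set Q_j contains the core fʲ(H′) of M∖A.

(iii) *If x ∈ G₀ vanishes in G_{−∞}, it vanishes in G_{−m}.* The image of ∂x in H_{d−1}(P_{−m}) comes from L and dies in M∖R, so it is zero. Hence the image of x in G_{−m} comes from some z ∈ H_d(M). Since z vanishes in G_{−∞}, it comes from H_d(M∖R) ≅ H_d(L). It therefore vanishes in G_{−m}.

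(iv) *The image of G_m → G₀ lies in the image of G_{+∞}.* Given a cohomology class on Q_m, there is a class on M∖A with the same restriction to H′. Their difference vanishes on H′, and hence on Q₀.

The map θ: G_{+∞} → G_{−∞} is injective by (ii) and (iii), and surjective by (i) and (iv). Now consider the natural map

H_d(M, fᵐe) → G_m → G₀ → H_d(M, M∖int H′) ≅ H^{n−d}(H′).

Identify its source with G_{−∞} and its target with G_{+∞}. By (iv), it is θ⁻¹. The five lemma finishes the proof. ∎

### Proof of Theorem B: necessity

Let A be the union of the unstable manifolds of dimension at most n−3, and let R be the dual repeller. By §2, M∖R = U_{n−3} is homotopy equivalent to a complex L with c_k cells of dimension k, for k ≤ n−3. Applying §2 to f⁻¹ shows that M∖A is homotopy equivalent to a complex with c_{n−k} cells of dimension k, for k ≤ 2. Both open sets are connected, and their inclusions in M are isomorphisms on π₁.

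Lemma 8 gives a core H′ of M∖A with the required handles. Put Z = M∖int H′. The spine of H′ has codimension at least 3, so ∂H′, Z and M have the same fundamental group π. By Lemma 9 with coefficients ℤπ and Whitehead's theorem, L is homotopy equivalent to Z.

Lemma 8 now gives a core H ⊂ int Z with the required handles. Put W = Z∖int H. The spine of H also has codimension at least 3, so both boundary components of W include by isomorphisms on π₁. By excision,

H_*(W, ∂H; ℤπ) = H_*(Z, H; ℤπ) = 0.

Duality gives the same conclusion at ∂H′. Thus W is an h-cobordism. ∎

### Proof of Theorem B: sufficiency

Every h-cobordism of dimension at least 5 is invertible (Stallings [St]; see also [HJ, §3]). That is, there is a cobordism W̄ such that W ∪ W̄ and W̄ ∪ W are products.

A collar of ∂H′ in H′ therefore contains a copy of W̄ adjacent to W. The submanifold H₊ = H ∪ W ∪ W̄ is H with a collar added, and its interior contains B = H ∪ W. In the same way we obtain H′₊, which is H′ with a collar added, and whose interior contains B′ = W ∪ H′. Remove collars from H and H′ to get copies P and P′ with

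P ∩ H′₊ = ∅,  P′ ∩ H₊ = ∅.

Choose a flow ξ_t on M with the following properties.

- On P it is a Morse–Smale descending gradient flow, pointing inward along ∂P, of a Morse function ψ defining the given handles.
- It carries every point of int H₊ into int P.
- It is stationary outside int H₊.

Choose ξ′_t and ψ′ in the same way for P′ ⊂ H′₊. Take T so large that ξ_T(B) ⊂ int P and ξ′_T(B′) ⊂ int P′, and set

f = ξ_T ∘ ξ′_{−T}.

If x ∉ int P′, then ξ′_{−T}(x) ∉ B′, so ξ′_{−T}(x) ∈ B. Consequently

f(M∖int P′) ⊂ int P,  f = ξ_T on P,  f⁻¹ = ξ′_T on P′.  (∗)

By (∗), the non-wandering set consists of the critical points of ψ and ψ′. They are hyperbolic, and exactly c_k of them have index k for f.

Stable and unstable manifolds are already transverse, except possibly along orbits going from P′ to P. Every such orbit meets the open set M∖(P ∪ f⁻¹(P′)). The usual Kupka–Smale perturbation, supported in this set, achieves transversality and preserves (∗). The resulting diffeomorphism is Morse–Smale. ∎

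**Remark on dimension 4.** This construction uses only the invertibility of W. Let Δ be a region bounded by a smooth 3-sphere in S⁴. Then Δ minus an open ball is an invertible cobordism, so the homotopy sphere Δ ∪ D⁴ has a Morse–Smale diffeomorphism with two periodic points. A Morse function with two critical points would make this sphere standard, by Cerf's theorem, and then Δ would be a ball. So the equality of the possible counts for diffeomorphisms and for Morse functions in dimension 4 would imply the smooth Schoenflies conjecture.

## 6. The torsion obstruction

We prove Theorem C. For Whitehead torsion we refer to [Mi].

**Definition of τ(f).** Order the periodic points p₁, …, p_m compatibly with ≼, and let Uⁱ be the union of the first i stable manifolds. A *transversal disc* for p_i is a disc of dimension ind p_i in Uⁱ that meets Wˢ(p_i) only at its centre, transversally. Up to reflection, any two such discs are homotopic as maps of pairs into (Uⁱ, U^{i−1}).

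A *cell model* is a sequence of finite complexes X_i = X_{i−1} ∪ (one cell), with compatible maps e_i: X_i → Uⁱ, such that the new cell is homotopic as a map of pairs to a transversal disc. By Lemma 1, cell models exist and every e_i is a homotopy equivalence. Define τ(f) to be the torsion of e_m: X_m → M.

**Independence of choices.** Take two models for the same order. Suppose s: X_{i−1} → X′_{i−1} is a simple homotopy equivalence commuting up to homotopy with the maps to U^{i−1}. The homotopy of pairs between the two new cells restricts to a homotopy of their boundaries in U^{i−1}. Since e′_{i−1} is an equivalence, this lifts to a homotopy between the attaching maps in X′_{i−1}. Use it to extend s to X_i → X′_i. The extension commutes up to homotopy with the maps to Uⁱ. It takes the new cell to the new cell, so it is simple. By induction, the two models have the same torsion.

Any two compatible orders differ by exchanges of adjacent incomparable points. For such a pair p_i, p_{i+1}, the stable manifolds are disjoint closed subsets of U^{i+1}. Both cells can then be attached to X_{i−1}, giving one model for both orders. So τ(f) is well defined.

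**Vanishing.** Let φ be an energy function. On Wˢ(p)∖{p} we have φ > φ(p), and on Wᵘ(p)∖{p} we have φ < φ(p). The Morse index of φ at p equals ind p [GLP, §2]. Order the periodic points by their values, breaking ties arbitrarily. This order is compatible with ≼.

The descending gradient disc of φ at p_i lies in Uⁱ and meets Wˢ(p_i) only at p_i. The intersection is transverse, because the Hessian is negative definite on the disc and non-negative on Wˢ(p_i). So the cell complex of the handle decomposition of φ is a cell model. Its map to M is simple, and τ(f) = 0.

**Realization.** Let n ≥ 6 and τ ∈ Wh(π₁M). Split an ordered handle decomposition after the handles of index n−3, as M = H₀ ∪ H′. Write a collar of ∂H₀ as W̄ ∪ W, where W is an h-cobordism of torsion τ and its inverse W̄ has only handles of index 2 and 3. Put H = H₀ ∪ W̄, and construct f from M = H ∪ W ∪ H′ as in §5.

List first the critical points of ψ, by increasing value, and then those of ψ′, by decreasing value. By (∗), the sublevel sets of ψ are forward invariant. So are the complements in M of the open sublevel sets of ψ′. These compact sets therefore lie in the corresponding Uⁱ.

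Thus the handles of P, followed by the dual handles of P′, give a cell model. Each handle attachment contributes no torsion. The only other step is the inclusion P → M∖int P′, which crosses W and has torsion τ. Hence τ(f) = τ. The statement about gradient flows is (∗). ∎
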